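\documentclass[aps,prb,twocolumn]{revtex4}

\usepackage{bm}
\usepackage{amsmath}

\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bD}{{\bm \Delta}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Quantum Monte Carlo with a Positive Wigner-Kirkwood Weight
of Arbitrary Order.
Error Bounds for the Pressure and Saturation Density
of Lennard-Jones $^4$He.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complex phase space weight of quantum statistical mechanics
is replaced by a positive, local Metropolis weight.
It contains the Wigner-Kirkwood expansion to any order $k$,
on any number $n$ of temperature slices, with full Bose symmetrization.
For the Lennard-Jones fluid the error in the pressure is proved to be
${\cal O}((\hbar^2/n)^k)$ up to logarithms,
and to be a stretched exponential when the order is suitably increased.
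The bound is uniform in the volume and holds in every phase,
so it controls the saturation liquid density.
In contrast, the existing algorithm that restricts the phase of the weight
has an error of order $\hbar^2$ for harmonic oscillators,
even with the exact commutation function.
\end{abstract}

\maketitle

\section{Introduction}

A Metropolis simulation needs a positive weight.
The classical phase space formulation of quantum statistical mechanics
(Attard 2021) does not supply one,
because the commutation function of Wigner (1932) and Kirkwood (1933)
is complex.
Attard (2025) dealt with this by keeping only the points
where the phase is less than $\pi/2$ in magnitude.
With a third order expansion, a hard core, and no symmetrization,
he obtained a saturation density for Lennard-Jones $^4$He
near the measured one.
He has since integrated out the momenta in a diagonal approximation,
proposed a Gaussian sampling scheme,
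and generated the pair commutation function recursively
(Attard 2026a, 2026b, 2026c).
These are approximations without a bound on the error.

Path integral Monte Carlo (Ceperley 1995) has a positive weight,
at the price of $n$ temperature slices.
Its error is nominally $n^{-2}$ in the primitive approximation,
and $n^{-4}$ with the actions of Takahashi and Imada (1984) and Chin (1997).
Zillich et al.\ (2010) reached higher orders for helium
by subtracting propagators, which gives up strict positivity.
Predescu (2004) gave evidence for positive approximations of every order
for smooth potentials.
Closest to the present work are the expansions
of the logarithm of the density matrix
(Fujiwara et al.\ 1982, Makri and Miller 1989),
which Bogojevi\'c et al.\ (2005) and Bala\v z et al.\ (2009)
developed into actions of formal order $n^{-k}$ for any $k$.
On the rigorous side,
Ye and Zhou (2023) established the rate of the primitive approximation
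for regular potentials,
and Garouniatis et al.\ (2026) treated the large mass limit
of continuum gases.
Amour et al.\ (2007), following Sj\"ostrand,
obtained heat kernel estimates independent of the dimension
for lattice systems.

Two obstacles separate these results from a liquid.
The terms of the expansion diverge in the repulsive core,
more strongly at each order.
Also, the error must be bounded per unit volume
at densities where no cluster expansion is available.

This paper overcomes both.
It gives a positive Metropolis weight for Lennard-Jones bosons
and proves that it is accurate to any prescribed order,
uniformly in the volume.
With one slice the expansion is in $\hbar$,
and only one configuration is stored.
With more slices it converges at the physical value of $\hbar$,
and the number of slices needed is polylogarithmic in the accuracy.
The recursion for the action is the known one.
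What is new is its regularization and the error bound,
for which we know of no precedent with a singular potential
in the thermodynamic limit.
The work is analytic and no simulations are reported.

\section{Formalism and Algorithm}

\subsection{Phase Space Weight}

Consider $N$ bosons of mass $m$ at inverse temperature $\beta$,
with positions $\bq$, momenta $\bp$,
and Hamiltonian ${\cal H}={\cal K}(\bp)+U(\bq)$.
Write $\kappa=\hbar^2/m$, so that
$\hat{\cal H}=-\kappa\nabla^2/2+U$,
and let $\varrho_t$ be the kernel of $e^{-t\hat{\cal H}}$.
The phase space weight is $e^{-\beta{\cal H}+W}\eta$.
The commutation function $W=W_{\rm r}+{\rm i}W_{\rm i}$ is given by
\begin{equation} \label{Eq:W}
e^{-\beta{\cal H}+W}
=\int{\rm d}\bD\;\varrho_\beta(\bq+\bD,\bq)\,
e^{{\rm i}\bp\cdot\bD/\hbar},
\end{equation}
and the symmetrization function is the sum over permutations
$\eta=\sum_{\hat\pi}e^{{\rm i}(\bp-\hat\pi\bp)\cdot\bq/\hbar}$.

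\subsubsection{Restriction of the Phase}

The algorithm of Attard (2025) sets $\eta=1$ and samples
\begin{equation} \label{Eq:restricted}
e^{-\beta{\cal H}+W_{\rm r}}\cos W_{\rm i}
\quad\mbox{on}\quad |W_{\rm i}|<\pi/2 .
\end{equation}
Numerical tests suggested that the restriction is harmless (Attard 2026a).
The following example shows that in general it is not.

Take $3N$ independent oscillators of frequency $\omega$,
and put $x=\beta\hbar\omega$.
Mehler's kernel in Eq.~(\ref{Eq:W}) gives exactly
\begin{equation}
e^{-\beta{\cal H}+W}\propto
e^{-\beta'{\cal H}}\,
e^{-{\rm i}(1-{\rm sech}\,x)\bp\cdot\bq/\hbar},
\quad \beta'=\frac{\tanh x}{\hbar\omega}.
\end{equation}
Under the Gaussian weight $e^{-\beta'{\cal H}}$, and for given $\bp$,
the phase is a centered Gaussian with width proportional to $|\bp|$.
Hence $|W_{\rm i}|\le1$ has probability at least of order $N^{-1/2}$.
The normalized weight (\ref{Eq:restricted}) is therefore at most
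${\cal O}(N^{1/2})$ times the normalized Gaussian.
In the Gaussian, ${\cal K}$ has mean $3N/2\beta'$ and variance ${\cal O}(N)$.
So in the restricted weight its mean square deviation from $3N/2\beta'$
is ${\cal O}(N^{3/2})$, and as $N\to\infty$
\begin{equation} \label{Eq:bias}
\frac{\langle{\cal K}\rangle}{3N}\to\frac{\hbar\omega}{2}\coth x
=\frac{\hbar\omega}{4}\coth\frac{x}{2}
+\frac{\hbar\omega}{4}\tanh\frac{x}{2}.
\end{equation}
The first term on the right is the exact answer and the second is the error.
At high temperature the error is $\beta\hbar^2\omega^2/8$,
three times the true quantum correction.
At low temperature it doubles the kinetic energy.
Since the exact $W$ was used,
higher orders in the expansion cannot remove it.

\subsubsection{Momentum Integral and Symmetrization}

The oscillations can instead be integrated exactly.
Fourier inversion of Eq.~(\ref{Eq:W}) gives
\begin{equation}
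\int\frac{{\rm d}\bp}{(2\pi\hbar)^{3N}}\,e^{-\beta{\cal H}+W}\eta
=\sum_{\hat\pi}\varrho_\beta(\hat\pi\bq,\bq),
\end{equation}
in which every term is positive.
(In a periodic box the momenta are discrete,
and the right side is summed over images.)
We factorize $\varrho_\beta$ into $n\ge1$ slices and define
\begin{equation}
\tau=\beta/n,\qquad \lambda=\sqrt{\kappa\tau}.
\end{equation}
For each slice we write
$\varrho_t(\bq+\bD,\bq)=g_t(\bD)e^{-S}$,
where $g_t(\bD)=(2\pi\kappa t)^{-3N/2}e^{-\bD^2/2\kappa t}$.
The action $S$ is the real counterpart of the commutation function.
The bond $\bD$ plays the part of the momentum,
whose integral has its saddle point at $\bp=-{\rm i}m\bD/\hbar t$.

\subsection{Expansion for the Action}

The Bloch equation for $\varrho_t$ is equivalent to
\begin{equation} \label{Eq:Bloch}
\Big[\partial_t+\frac{\bD}{t}\cdot\nabla\Big]S
=U(\bq+\bD)+\frac{\kappa}{2}\big[\nabla^2S-|\nabla S|^2\big],
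\end{equation}
where $\nabla$ acts on $\bD$ at fixed $\bq$.
Integrating along straight lines gives the series
$\sum_\nu S_\nu$ in powers of $\kappa$
(cf.\ Makri and Miller 1989, Bala\v z et al.\ 2009),
\begin{align} \label{Eq:rec}
S_0&=t\int_0^1{\rm d}y\;U(\bq+y\bD),\\
S_{\nu+1}&=\frac{\kappa t}{2}\int_0^1{\rm d}y\,
\Big[\nabla^2S_\nu-\sum_{\nu'=0}^{\nu}
\nabla S_{\nu'}\cdot\nabla S_{\nu-\nu'}\Big]. \nonumber
\end{align}
The last bracket is evaluated at $(yt,y\bD)$.

The action of order $k$, denoted $S^{[k]}(\bq,\bD)$,
is the sum over $0\le\nu<k$, at $t=\tau$,
of the Taylor polynomial of $S_\nu$ in $\bD$ of degree $2(k-\nu)-1$.
No quadrature is needed,
since the $y$ integral divides a monomial
of total degree $d$ in $(t,\bD)$ by $d+1$.
Thus $S^{[k]}$ is an explicit polynomial in $\bD$
and in the gradients of $U$ at $\bq$.
For example, with $\partial=\bD\cdot\nabla_{\bq}$,
\begin{align}
S^{[2]}&=\tau\Big[1+\frac{\partial}{2}+\frac{\partial^2}{6}
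+\frac{\partial^3}{24}\Big]U \nonumber\\
&\quad+\Big[1+\frac{\partial}{2}\Big]
\Big[\frac{\kappa\tau^2}{12}\nabla^2U
-\frac{\kappa\tau^3}{24}|\nabla U|^2\Big].
\end{align}
For the Lennard-Jones potential the last term goes like $-r^{-26}$,
so that $e^{-S^{[2]}(\bq,{\bf 0})}$ is not integrable.
The expansion cannot be used as it stands.

\subsection{Metropolis Monte Carlo Step}

We introduce two lengths.
The first is a hard core diameter $a$.
Let $\Omega_a$ be the set of configurations
with all separations greater than $a$,
and let $1_a$ be its indicator.
The second is a cap $\Delta_*\ge\lambda$.
Let $\bar\bD$ be $\bD$ with each Cartesian component
clipped to $[-\Delta_*,\Delta_*]$.

We work at chemical potential $\mu$ in a periodic cube of volume $V=L^3$.
A state consists of $N$, a permutation $\hat\pi$,
configurations $\bq^{0},\ldots,\bq^{n-1}$,
and bonds $\bD^l$ equal to $\bq^{l+1}-\bq^l$ modulo $L$,
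where $\bq^n=\hat\pi\bq^0$.
Its probability density is
\begin{equation} \label{Eq:weight}
\wp_k=\frac{e^{\beta\mu N}}{N!\,\Xi_k}
\prod_{l=0}^{n-1}1_a(\bq^l)\,g_\tau(\bD^l)\,
e^{-S^{[k]}(\bq^l,\bar\bD^l)} .
\end{equation}
This is real and non-negative.
The normalization $\Xi_k$ is finite,
because the hard core bounds both $N$ and the clipped action.

A trial state proposed with density $T$ is accepted if
\begin{equation}
\frac{\wp_k^{\rm new}\,T({\rm new}\to{\rm old})}
{\wp_k^{\rm old}\,T({\rm old}\to{\rm new})}\ge\xi ,
\end{equation}
with $\xi$ uniform on $[0,1]$.
The usual displacement, permutation, and insertion moves apply
(Ceperley 1995, Boninsegni et al.\ 2006).
By Eq.~(\ref{Eq:rec}), each term of $S^{[k]}$
is a connected product of at most $k$ gradients of pair potentials.
For a potential of finite range, therefore,
the cost of moving one atom on one slice
is bounded independently of $N$ and $n$.

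\section{Analytic Results}

\subsection{Model and Conventions}

We use Lennard-Jones units, $\sigma=\varepsilon=1$,
and take $U=\sum_{i<j}u_{ij}$.
The central pair potential is assumed to satisfy
\begin{align}
u(r)&\ge c\,r^{-12},\qquad r\le r_0, \label{Eq:u1}\\
|\partial^s u|&\le C\Big[\frac{Cs^2}{\min(r,1)}\Big]^{s}
(r^{-12}+r^{-6}), \label{Eq:u2}
\end{align}
where $\partial^s$ is any Cartesian derivative of order $s\ge0$.
These hold for $u=4(r^{-12}-r^{-6})$.
They also hold when this is switched off at a finite range
by a smooth step built from $e^{-1/t}$.
The potential is summed over periodic images.
For $L\ge1$ the sum obeys the same bounds,
with $r$ the minimum image distance and constants independent of $L$.

Fix any positive $\beta_0$, $\kappa_0$, $\tau_0$, and any $\mu_0$,
and suppose that
\begin{equation} \label{Eq:range}
\beta\ge\beta_0,\quad \kappa\le\kappa_0,\quad
\tau\le\tau_0,\quad \mu\le\mu_0,\quad L\ge1 .
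\end{equation}
The positive constants $c$, $C$, $C_1$, and $a_0<1$
depend only on these four numbers and on $u$.
The values of $c$ and $C$ may change from line to line.

The exact pressure in the box is
$P=(\beta V)^{-1}\ln{\rm Tr}\,e^{-\beta(\hat{\cal H}-\mu N)}$,
with the trace over symmetric states.
The pressure of the algorithm is $P_k=(\beta V)^{-1}\ln\Xi_k$.

\subsection{Results}

\noindent{\bf Theorem.}
\emph{Let $k\ge1$, $n\ge1$, $a\le a_0$, and $\Delta_*\ge\lambda$.
Define}
\begin{align}
\vartheta&=C_1k^7\,\frac{\Delta_*}{a}\,(1+\tau a^{-12}), \nonumber\\
{\cal E}&=\frac{\vartheta^{2k}}{a^{15}}
+\frac{e^{-\Delta_*^2/8\lambda^2}}{a^3\tau}
+\frac{e^{-c/a^5}}{\lambda^3}.
\end{align}
\emph{If ${\cal E}\le1$, then throughout the range (\ref{Eq:range})}
\begin{equation} \label{Eq:main}
|P_k-P|\le C{\cal E}.
\end{equation}

The three terms in ${\cal E}$ are due to the truncation,
the cap, and the hard core.
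Nothing is assumed about the density or the phase.
The same result holds for Boltzmann statistics,
with the permutations omitted.

\subsubsection{Rate of Convergence}

For fixed $k$ and small $\lambda$,
choose $a=|\ln\lambda|^{-1/4}$ and $\Delta_*=\lambda|\ln\lambda|$.
Then $\vartheta={\cal O}(\lambda|\ln\lambda|^{17/4})$.
Since $\tau^{-1}\le\kappa_0\lambda^{-2}$,
the last two terms of ${\cal E}$ are smaller than any power of $\lambda$.
Hence
\begin{equation} \label{Eq:power}
|P_k-P|\le C_k\Big(\frac{\beta\hbar^2}{mn}\Big)^{k}|\ln\lambda|^{9k+4},
\end{equation}
where $C_k$ depends also on $k$.

Alternatively, choose $k=\lfloor\lambda^{-1/11}\rfloor$,
$a=k^{-1/5}$, and $\Delta_*=\lambda\sqrt{k}$.
Then $\vartheta\le C\lambda k^{10.1}\to0$.
Each term of ${\cal E}$ is at most a power of $1/\lambda$ times $e^{-ck}$,
so for small $\lambda$
\begin{equation} \label{Eq:stretched}
|P_k-P|\le\exp\Big[-c\Big(\frac{mn}{\beta\hbar^2}\Big)^{1/22}\Big].
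\end{equation}
The exponent has not been optimized.

For $n=1$ and $\hbar\to0$, Eq.~(\ref{Eq:power}) shows that
the regularized Wigner-Kirkwood weight is valid to all orders
in the thermodynamic limit.
At the physical $\hbar$, Eq.~(\ref{Eq:stretched}) shows that
$n={\cal O}(\beta\ln^{22}(1/\epsilon))$ slices give accuracy $\epsilon$
for a system of any size.

\subsubsection{Saturation Density and Energy}

Let $\epsilon=C{\cal E}$.
The simulated density is
$\rho_k=\langle N\rangle/V=\partial P_k/\partial\mu$,
and $P_k$ is convex in $\mu$.
For $\delta>0$ and $\mu+\delta\le\mu_0$ it follows that
\begin{align} \label{Eq:rho}
\rho_k(\mu)&\ge[P(\mu)-P(\mu-\delta)-2\epsilon]/\delta, \nonumber\\
\rho_k(\mu)&\le[P(\mu+\delta)-P(\mu)+2\epsilon]/\delta .
\end{align}

Suppose that the exact pressure, in the limit $L\to\infty$,
has a transition at $\mu_{\rm sat}<\mu_0$,
where its slope jumps from $\rho_{\rm v}$ to $\rho_{\rm l}$.
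Suppose also that the liquid has finite compressibility,
so that just above $\mu_{\rm sat}$ the slope is at most
$\rho_{\rm l}+\zeta(\mu-\mu_{\rm sat})$.
Then for small $\delta$, every limit point as $L\to\infty$ obeys
\begin{equation}
-\frac{2\epsilon}{\delta}\le
\rho_k(\mu_{\rm sat}+\delta)-\rho_{\rm l}
\le2\zeta\delta+\frac{2\epsilon}{\delta},
\end{equation}
and $\rho_k(\mu_{\rm sat}-\delta)\le\rho_{\rm v}+2\epsilon/\delta$.
The simulated isotherm therefore locates the transition
to within ${\cal O}(\epsilon)$.
With $\delta=\sqrt\epsilon$, it gives the saturation liquid density
to within ${\cal O}(\sqrt\epsilon)$.

The exact $\beta P$ is also convex in $\kappa$, in $\beta$,
and in the strength of an added pair potential.
Its derivatives give the kinetic energy, the total energy,
and integrals of the radial distribution function.
So a difference quotient of $\beta P_k$ with step $\delta$
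lies between the exact derivatives at the two ends of the step,
up to $2\beta\epsilon/\delta$,
with $\beta\epsilon$ taken at its larger end value.

\subsection{Proof of the Theorem}

We extend $U$ from $\Omega_a$ to a smooth many-body potential $\Phi$
whose gradients are bounded per atom,
and show that this barely changes the pressure.
The expansion for $\Phi$ can then be controlled pointwise.
The potential $\Phi$ appears only in the proof.

Let $\alpha$ label the $3N$ Cartesian coordinates.
Define $\|f\|_0=\sup|f|/3N$ and, for $s\ge1$,
\begin{equation}
\|f\|_s=\sup\,\max_{\alpha_1}\sum_{\alpha_2,\ldots,\alpha_s}
|\partial_{\alpha_1}\cdots\partial_{\alpha_s}f| ,
\end{equation}
where the supremum is over configurations.
Norms of this kind go back to Sj\"ostrand (see Amour et al.\ 2007).
They satisfy
\begin{align} \label{Eq:norms}
\|\nabla^2f\|_s&\le\|f\|_{s+2},\\
\|\nabla f\cdot\nabla f'\|_s&\le
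\sum_{s'=0}^s\binom{s}{s'}\|f\|_{s'+1}\|f'\|_{s-s'+1}. \nonumber
\end{align}
For the second, apply Leibniz's rule,
and sum first over the indices of the factor that does not carry $\alpha_1$,
holding the contracted index fixed.

We also use two packing bounds, obtained by comparison with an integral.
Take points with mutual separations at least $d\le1$,
and let $r$ be their distances from a further point.
Then $\sum(1+r)^{-6}\le Cd^{-3}$.
If every $r\ge d$, then also $\sum(d/r)^6\le C$.
Note that the negative part of $u$ is at most $C(1+r)^{-6}$ in magnitude.

\subsubsection{Smooth Extension of the Potential}

Let $d_j$ be the distance from atom $j$ to its nearest neighbor.
Call a set $B$ of atoms \emph{admissible}
if $d_j\le3a$ for $j\in B$,
and $d_j\ge2a$ for $j$ in the complement $\bar B$.

\medskip\noindent{\bf Lemma 1.}
\emph{For $a\le a_0$ there is a smooth, periodic, symmetric $\Phi$
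that equals $U$ on $\Omega_a$ and has the following properties.}

(i) \emph{For every $k\ge1$ and $0\le s\le2k$, $\|\Phi\|_s\le Ab^s$,
where $A=Ca^{-12}$ and $b=Ck^5/a$.}

(ii) \emph{For distinct positions and admissible $B$,
both $U(\bq)$ and $\Phi(\bq)$ are at least $U(\bq_{\bar B})+M|B|$,
where $M=ca^{-12}$.}

\medskip\noindent\emph{Proof.}
Let $h_{ij}$ be $(a/r_{ij})^6$ summed over images,
and let $D_j=\sum_{i\ne j}h_{ij}$.
By packing, $D_j\le D_*$ on $\Omega_a$, with $D_*$ an absolute constant.
Take a smooth step $0\le F\le1$,
equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$,
with $|F^{(s)}|\le(Cs^2)^s$.
Put $f_j=F(D_j/D_*)$ and
\begin{equation}
\Phi=\sum_{i<j}f_if_ju_{ij}+(C_2+1)a^{-12}\sum_j(1-f_j),
\end{equation}
with $C_2$ fixed below.
Then $\Phi=U$ on $\Omega_a$.
Call $j$ \emph{active} if $D_j\le2D_*$.
An active atom is at least $ca$ from every other atom.
For an inactive atom $f_j$ vanishes in a neighborhood,
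so $\Phi$ is smooth.

(i) For a pair with an active member, and $s\le2k$,
\begin{equation}
|\partial^sh_{ij}|\le h_{ij}b_1^s,\quad
|\partial^su_{ij}|\le Ca^{-12}h_{ij}b_1^s,
\end{equation}
where $b_1=Ck^2/a$.
Put $w_{jl}=h_{jl}$ for $j\ne l$, and $w_{ll}=1$.
By packing, $\sum_{j\,{\rm active}}w_{jl}\le C$ for any atom $l$.

Consider the sum of the moduli of the $s$th derivatives of a function,
$s\ge1$.
Call it free if all indices are summed,
and anchored if the first is fixed on atom $l$.
For active $j$, the free sum for $D_j$ is at most $C(6b_1)^s$,
and the anchored sum is at most $Cw_{jl}(6b_1)^s$.
Fa\`a di Bruno's formula for $f_j$ has at most $(2k)^s$ terms.
Each has a derivative of $F$, bounded by $(Ck^2)^s$,
and at most $s$ derivatives of $D_j/D_*$ whose orders add to $s$.
Hence the free and anchored sums for $f_j$
are at most $b_2^s$ and $Cw_{jl}b_2^s$, with $b_2=Ck^5/a$.

By Leibniz's rule the anchored sum for $f_if_ju_{ij}$ is at most
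\begin{equation}
Ca^{-12}h_{ij}(w_{il}+w_{jl})(3b_2)^s ,
\end{equation}
and it vanishes unless both atoms are active.
Summing, with $\sum_ih_{ij}\le2D_*$ for active $j$,
gives (i) for $s\ge1$.
The same inequality gives $|\Phi|\le Ca^{-12}N$, which is the case $s=0$.

(ii) The difference $U(\bq)-U(\bq_{\bar B})$
is the sum over pairs that meet $B$.
The nearest neighbor of $j\in B$ contributes at least $cd_j^{-12}$,
and each pair is used at most twice in this way.
The attraction between $j$ and $\bar B$ is at most $Ca^{-3}$, by packing.
As in standard stability proofs (Ruelle 1969),
assign each pair within $B$ to the member with the smaller $d_j$.
The partners assigned to $j$ are mutually separated by at least $d_j$,
so their attraction is at most $Cd_j^{-3}$.
The difference is thus at least
$\sum_{j\in B}(cd_j^{-12}-Cd_j^{-3})$,
which exceeds $M|B|$ for small $a_0$.

For $\Phi$, the pairs within $\bar B$ differ from $U(\bq_{\bar B})$ by
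\begin{equation}
\sum_{i<j\in\bar B}(f_if_j-1)u_{ij}\ge-C_2a^{-12}\sum_j(1-f_j).
\end{equation}
This follows from $1-f_if_j\le(1-f_i)+(1-f_j)$ and packing,
and it fixes $C_2$.
There remain $a^{-12}\sum_j(1-f_j)$ and the pairs that meet $B$.
Only active atoms contribute to those pairs,
so their attraction is at most $Ca^{-3}|B|$.
If $j'$ is a nearest neighbor of $j\in B$, then
\begin{equation}
f_jf_{j'}u_{jj'}+a^{-12}[(1-f_j)+(1-f_{j'})]\ge ca^{-12}.
\end{equation}
An atom is the nearest neighbor of at most twelve others.
So on summing over $j\in B$ no term is used more than thirteen times,
and (ii) follows for small $a_0$.
\hfill$\diamond$

\subsubsection{Effect of the Core}

Let $P_\Phi$ be the quantum pressure for the potential $\Phi$,
and let $P_U=P$.
Let $P_a$ be the quantum pressure for $U$
with Dirichlet conditions on the boundary of $\Omega_a$.
The corresponding grand partition functions are
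$\Xi_\Phi$, $\Xi_U$, and $\Xi_a$.
Since $N\le CVa^{-3}$ on $\Omega_a$,
\begin{equation} \label{Eq:Lip}
0\le\partial P_a/\partial\mu\le Ca^{-3}.
\end{equation}

\noindent{\bf Lemma 2.}
\emph{For $Y=U$ or $\Phi$, $a\le a_0$, and $\mu\le\mu_0+2$,}
\begin{equation} \label{Eq:core}
0\le P_Y-P_a\le C\lambda^{-3}e^{-c/a^5}.
\end{equation}

\noindent\emph{Proof.}
The lower bound is the min-max principle.
For the upper bound we treat crowded atoms as a second species.
We use the IMS localization formula (Cycon et al.\ 1987)
with an exponential profile in the manner of Agmon (1982);
compare the many-body localization of Lewin (2011).

Put $\gamma=\sqrt{M/10\kappa}$.
Let $\phi(d)=\pi/2$ for $d\le2a$, $\phi(d)=0$ for $d\ge3a$, and
\begin{equation}
\phi(d)=\frac{\pi}{2}\,\frac{e^{\gamma(3a-d)}-1}{e^{\gamma a}-1}
\end{equation}
in between.
Since $\phi\le(\pi/2)\sin\phi$,
\begin{equation} \label{Eq:phi}
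\phi'^2\le5\gamma^2\big[\sin^2\phi+(e^{\gamma a}-1)^{-2}\big].
\end{equation}
With $\phi_j=\phi(d_j)$, define for each set $B$
\begin{equation}
\chi_B=\prod_{j\in B}\sin\phi_j\prod_{j\in\bar B}\cos\phi_j .
\end{equation}
This is Lipschitz, and it vanishes unless $B$ is admissible.
Expanding the products gives $\sum_B\chi_B^2=1$,
$\sum_B|B|\chi_B^2=\sum_j\sin^2\phi_j$,
and $\sum_B|\nabla\chi_B|^2=\sum_j|\nabla\phi_j|^2$.
Also $|\nabla d_j|^2=2$ almost everywhere.
By Eq.~(\ref{Eq:phi}), therefore,
\begin{equation}
\frac{\kappa}{2}\sum_B|\nabla\chi_B|^2
\le\frac{M}{2}\sum_B|B|\chi_B^2+N\epsilon_a,
\end{equation}
where $\epsilon_a=M/[2(e^{\gamma a}-1)^2]$.
Because $\gamma a\ge ca^{-5}$, we have $\epsilon_a\le Ce^{-c/a^5}$.

The localization formula says that $\langle\Psi|\hat{\cal H}_Y|\Psi\rangle$
equals $\sum_B\langle\chi_B\Psi|\hat{\cal H}_Y|\chi_B\Psi\rangle$
minus the expectation of the left side of the last inequality.
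With Lemma 1(ii) this gives
\begin{align}
\langle\Psi|\hat{\cal H}_Y|\Psi\rangle\ge
\sum_B\big\langle\chi_B\Psi\big|\,&\hat{\cal H}_a^{\bar B}+\hat{\cal K}^B
+M|B|/2 \nonumber\\
&-N\epsilon_a\,\big|\chi_B\Psi\big\rangle .
\end{align}
Here $\hat{\cal H}_a^{\bar B}$ is the hard core Hamiltonian of the atoms
in $\bar B$.
Its boundary condition holds because $\chi_B$ vanishes
when two of them are within $2a$.

For symmetric $\Psi$, all sets $B$ of the same size contribute equally,
and $\chi_B\Psi$ is symmetric in $B$ and in $\bar B$ separately.
Sending $\Psi$ to the functions
$\binom{N}{J}^{1/2}\chi_{\{1,\ldots,J\}}\Psi$, $0\le J\le N$,
is thus an isometry into the states of two Bose species.
The min-max principle and a sum over $N$ give
\begin{equation}
\Xi_Y(\mu)\le\Xi_a(\mu+\epsilon_a)\,
\Xi_{\rm id}(\mu+\epsilon_a-M/2).
\end{equation}
For Boltzmann statistics one keeps all the sets $B$, with the same result.

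For small $a_0$ the chemical potential of the ideal gas is below $-M/4$,
and $e^{-\beta M/4}\le1/2$.
Comparing its momentum sum with an integral,
\begin{equation}
P_{\rm id}\le\frac{2}{\beta}e^{-\beta M/4}
\Big[\frac{1}{L}+\frac{1}{\sqrt{2\pi\beta\kappa}}\Big]^3
\le\frac{Ce^{-c/a^{12}}}{\lambda^3}.
\end{equation}
Equation (\ref{Eq:Lip}) removes the shift $\epsilon_a$,
and Eq.~(\ref{Eq:core}) follows.
\hfill$\diamond$

\subsubsection{Error on One Slice}

In this and the next subsection,
$\varrho_t$, $S_\nu$, and $S^{[k]}$ are formed from $\Phi$,
regarded as a periodic function on all of space.
For $\bq\in\Omega_a$ this does not change $S^{[k]}$,
which involves only the gradients at $\bq$.

Put $\theta=\Delta_*bk^2(1+\tau A)$,
and choose $C_1$ so that $\theta\le\vartheta/48$.
The hypothesis ${\cal E}\le1$ then gives $\theta\le1/48$.
Define
\begin{equation}
\epsilon_1=3A(k+1)\theta^{2k},\quad
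X(\bD)=4w\sum_\alpha(|\Delta_\alpha|-\Delta_*)_+,
\end{equation}
where $w=\tau Ab$.

\medskip\noindent{\bf Lemma 3.}
\emph{For all $\bq$ and $\bD$,}
\begin{equation} \label{Eq:slice}
\left|\ln\frac{g_\tau(\bD)\,e^{-S^{[k]}(\bq,\bar\bD)}}
{\varrho_\tau(\bq+\bD,\bq)}\right|
\le\tau N\epsilon_1+X(\bD).
\end{equation}

\noindent\emph{Proof.}
The norms are taken in $\bD$, uniformly in $\bq$.
We claim that for $t\le\tau$ and $2\nu+s\le2k$,
\begin{equation} \label{Eq:Snu}
\|S_\nu\|_s\le tA\,\theta^{2\nu}[(\nu+1)b]^s .
\end{equation}
For $\nu=0$ this is Lemma 1(i),
since each derivative of the integrand brings a factor $y\le1$.
Assume it up to $\nu$, and let $2(\nu+1)+s\le2k$.
By Eq.~(\ref{Eq:norms}) and the binomial theorem,
the bracket in Eq.~(\ref{Eq:rec}) has $s$-norm at most
\begin{equation}
\tau A\,\theta^{2\nu}(\nu+1)^2b^2\,[1+(\nu+1)\tau A]\,[(\nu+2)b]^s .
\end{equation}
Multiply by $\kappa t/2$,
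and use $\nu+1\le k$ and $\lambda^2b^2k^4(1+\tau A)\le\theta^2$.
This completes the induction.

Now let $\tilde S=\sum_{\nu<k}S_\nu$ and $\tilde\varrho_t=g_te^{-\tilde S}$.
Equations (\ref{Eq:Bloch}) and (\ref{Eq:rec}) give
$(\partial_t+\hat{\cal H}_\Phi)\tilde\varrho_t=R\tilde\varrho_t$, with
\begin{equation}
R=\frac{\kappa}{2}\Big[\nabla^2S_{k-1}
-\sum_{\substack{\nu,\nu'<k\\ \nu+\nu'\ge k-1}}
\nabla S_\nu\cdot\nabla S_{\nu'}\Big].
\end{equation}
The sum has at most $k^2$ terms,
so Eq.~(\ref{Eq:Snu}) gives $|R|\le3NA\theta^{2k}$.
Consider the positive function
\begin{equation}
I(t)=\int{\rm d}\bq'\,\varrho_{\tau-t}(\bq+\bD,\bq')\,
\tilde\varrho_t(\bq',\bq).
\end{equation}
It runs from $\varrho_\tau$ at $t=0$ to $\tilde\varrho_\tau$ at $t=\tau$.
Its derivative is the same integral with $R$ inserted;
the Gaussian decay of both kernels justifies the integration by parts.
Thus $|I'|\le3NA\theta^{2k}I$, and
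$|\ln(\tilde\varrho_\tau/\varrho_\tau)|\le3N\tau A\theta^{2k}$.

Next, Eq.~(\ref{Eq:Snu}) gives
$\|\tilde S\|_1\le w\sum_\nu(\nu+1)\theta^{2\nu}\le4w$.
Replacing $\bD$ by $\bar\bD$ therefore changes $\tilde S$ by at most $X$.

Finally, with $s=2(k-\nu)$,
the Taylor remainder of $S_\nu$ at $\bar\bD$ is at most
$3N\Delta_*^s\|S_\nu\|_s\le3N\tau A\theta^{2k}$.
There are $k$ such remainders.
Adding the three errors gives Eq.~(\ref{Eq:slice}).
\hfill$\diamond$

\subsubsection{Long Bonds}

For a function $Q$ of the state, let $[Q]_\mu$ be its sum and integral
over all states with the exact weight for $\Phi$, namely
$(e^{\beta\mu N}/N!)\prod_l\varrho_\tau(\bq^l+\bD^l,\bq^l)$.
Thus $[1]_\mu=\Xi_\Phi(\mu)$.
Put ${\cal X}=\sum_lX(\bD^l)$ and
$z=\sqrt2\,e^{-\Delta_*^2/8\lambda^2}$.

\medskip\noindent{\bf Lemma 4.}
\emph{With $\epsilon_2=3z/\tau$, one has
$[e^{\cal X}]_\mu\le\Xi_\Phi(\mu+\epsilon_2)$.}

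\medskip\noindent\emph{Proof.}
We dominate $\varrho_\tau e^X$ by the kernel of a product of positive
operators.
Let $G(x)=(2\pi\lambda^2)^{-1/2}e^{-x^2/2\lambda^2}$,
and let $\hat G_\alpha$ be convolution with $G$ in coordinate $\alpha$.
The operator $\hat O=\prod_\alpha(1+z\hat G_\alpha)$
commutes with permutations, and $0\le\hat O\le(1+z)^{3N}$.

By the Feynman-Kac formula (Simon 1979),
$\varrho_\tau/g_\tau$ is the average over Brownian bridges ${\bf b}_y$ of
$\exp[-\tau\int_0^1{\rm d}y\,\Phi(\bq+y\bD+{\bf b}_y)]$.
Shifting one component of $\bD$ by $x$
therefore changes its logarithm by at most $w|x|$.
So the kernel of $\hat Oe^{-\tau\hat{\cal H}_\Phi}$ is at least
$\varrho_\tau\prod_\alpha[1+zH(\Delta_\alpha)]$, where
\begin{equation}
H(\Delta)=\int{\rm d}x\,\frac{G(x)G(\Delta-x)}{G(\Delta)}\,e^{-w|x|}.
\end{equation}
Apart from $e^{-w|x|}$, the integrand is $2^{-1/2}e^{\Delta^2/4\lambda^2}$
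times a Gaussian density of mean $\Delta/2$ and variance $\lambda^2/2$.
For $|\Delta|>\Delta_*\ge\lambda$, Jensen's inequality gives
\begin{equation}
H(\Delta)\ge2^{-1/2}e^{\Delta^2/4\lambda^2-3w|\Delta|/2}.
\end{equation}
Now $w\lambda^2\le w\Delta_*^2\le\theta\Delta_*\le|\Delta|/48$,
so that $6w|\Delta|\le\Delta^2/8\lambda^2$.
Hence $zH(\Delta)\ge e^{4w|\Delta|}$ whenever $|\Delta|>\Delta_*$,
and the kernel is everywhere at least $\varrho_\tau e^X$.

Sum over images and permutations.
The $N$-atom part of $[e^{\cal X}]_\mu$ is then at most $e^{\beta\mu N}$ times
\begin{equation}
{\rm Tr}\big(e^{-\tau\hat{\cal H}_\Phi/2}\hat O
e^{-\tau\hat{\cal H}_\Phi/2}\big)^n
\le(1+z)^{3Nn}\,{\rm Tr}\,e^{-\beta\hat{\cal H}_\Phi},
\end{equation}
where the inequality is again the min-max principle.
Since $(1+z)^{3Nn}\le e^{\beta N\epsilon_2}$, the lemma follows.
\hfill$\diamond$

\subsubsection{Completion of the Proof}

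Let ${\cal I}=\prod_l1_a(\bq^l)$.
Applying Lemma 3 to each slice gives
\begin{equation}
[{\cal I}e^{-{\cal X}}]_{\mu-\epsilon_1}
\le\Xi_k(\mu)\le[e^{\cal X}]_{\mu+\epsilon_1}.
\end{equation}
In the Feynman-Kac formula $\Xi_a$ counts only the paths
that never leave $\Omega_a$, where $\Phi=U$.
Hence $\Xi_a(\mu)\le[{\cal I}]_\mu$,
and the Cauchy-Schwarz inequality gives
\begin{equation}
\Xi_a(\mu)^2\le[{\cal I}e^{-{\cal X}}]_\mu\,[e^{\cal X}]_\mu .
\end{equation}
With Lemma 4 these yield
\begin{align}
P_k(\mu)&\le P_\Phi(\mu+\epsilon_1+\epsilon_2),\\
P_k(\mu)&\ge2P_a(\mu-\epsilon_1)-P_\Phi(\mu-\epsilon_1+\epsilon_2).
\nonumber
\end{align}
By their definitions $\epsilon_1+\epsilon_2\le Ca^3{\cal E}$,
which is less than 1 for small $a_0$.
Lemma 2 therefore applies at these chemical potentials,
and it replaces $P_\Phi$ by $P_a$ with error at most $C{\cal E}$.
Equation (\ref{Eq:Lip}) removes the shifts in $\mu$ at the same cost.
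Thus $|P_k-P_a|\le C{\cal E}$,
and Lemma 2 with $Y=U$ gives Eq.~(\ref{Eq:main}).
\hfill$\diamond$

\section{Conclusion}

The weight (\ref{Eq:weight}) is built from gradients of the pair potential
and a hard core, as is that of Attard (2025).
It needs no restriction on a phase, it includes every permutation,
and its error per unit volume can be made smaller than any power
of $\hbar^2/n$.
It therefore gives the saturation liquid density of the Lennard-Jones model
with a controlled systematic error, wherever that model has such a transition.

The constants in the bound have not been evaluated,
so the theorem does not say how few slices suffice for helium in practice.
In particular it does not show that one slice is enough near 2\,K.
The number of terms in the action grows rapidly with $k$.
The mixing time of the Markov chain and the full momentum distribution
have not been addressed.

\section*{References}

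\begin{list}{}{\itemindent=-0.5cm \parsep=.5mm \itemsep=.5mm}

\item
Agmon S 1982
\emph{Lectures on Exponential Decay of Solutions of Second-Order
Elliptic Equations} (Princeton: Princeton University Press)

\item
Amour L, Cancelier C, L\'evy-Bruhl P and Nourrigat J 2007
Decay of quantum correlations in a lattice by heat kernel methods
arXiv:math-ph/0702069

\item
Attard P 2021
\emph{Quantum Statistical Mechanics in Classical Phase Space}
(Bristol: IOP Publishing)

\item
Attard P 2025
Quantum Monte Carlo in classical phase space with the Wigner-Kirkwood
commutation function. Results for the saturation liquid density of $^4$He
arXiv:2512.09948

\item
Attard P 2026a
Quantum Monte Carlo in classical phase space with the Wigner-Kirkwood
commutation function. II. Diagonal approximation in position space
arXiv:2603.02278

\item
Attard P 2026b
Gaussian reformulation of the Feynman path integral for quantum statistical
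mechanics with results for the second virial coefficient of $^4$He
arXiv:2607.16301

\item
Attard P 2026c
Power series for the quantum statistical mechanics probability
with results for the second virial coefficient of helium
arXiv:2608.21451

\item
Bala\v z A, Bogojevi\'c A, Vidanovi\'c I and Pelster A 2009
Recursive Schr\"odinger equation approach to faster converging path integrals
\emph{Phys.\ Rev.\ E} {\bf 79} 036701

\item
Bogojevi\'c A, Bala\v z A and Beli\'c A 2005
Systematically accelerated convergence of path integrals
\emph{Phys.\ Rev.\ Lett.}\ {\bf 94} 180403

\item
Boninsegni M, Prokof'ev N and Svistunov B 2006
Worm algorithm for continuous-space path integral Monte Carlo simulations
\emph{Phys.\ Rev.\ Lett.}\ {\bf 96} 070601

\item
Ceperley D M 1995
Path integrals in the theory of condensed helium
\emph{Rev.\ Mod.\ Phys.}\ {\bf 67} 279

\item
Chin S A 1997
Symplectic integrators from composite operator factorizations
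\emph{Phys.\ Lett.\ A} {\bf 226} 344

\item
Cycon H L, Froese R G, Kirsch W and Simon B 1987
\emph{Schr\"odinger Operators} (Berlin: Springer)

\item
Fujiwara Y, Osborn T A and Wilk S F J 1982
Wigner-Kirkwood expansions
\emph{Phys.\ Rev.\ A} {\bf 25} 14

\item
Garouniatis S, Saksida G and Sohinger V 2026
The large-mass limit of interacting quantum gases in the continuum
arXiv:2604.23020

\item
Kirkwood J G 1933
Quantum statistics of almost classical assemblies
\emph{Phys.\ Rev.}\ {\bf 44} 31

\item
Lewin M 2011
Geometric methods for nonlinear many-body quantum systems
\emph{J.\ Funct.\ Anal.}\ {\bf 260} 3535

\item
Makri N and Miller W H 1989
Exponential power series expansion for the quantum time evolution operator
\emph{J.\ Chem.\ Phys.}\ {\bf 90} 904

\item
Predescu C 2004
Existence of short-time approximations of any polynomial order
for the computation of density matrices by path integral methods
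\emph{Phys.\ Rev.\ E} {\bf 69} 056701

\item
Ruelle D 1969
\emph{Statistical Mechanics: Rigorous Results} (New York: Benjamin)

\item
Simon B 1979
\emph{Functional Integration and Quantum Physics} (New York: Academic Press)

\item
Takahashi M and Imada M 1984
Monte Carlo calculation of quantum systems. II. Higher order correction
\emph{J.\ Phys.\ Soc.\ Japan} {\bf 53} 3765

\item
Wigner E 1932
On the quantum correction for thermodynamic equilibrium
\emph{Phys.\ Rev.}\ {\bf 40} 749

\item
Ye X and Zhou Z 2023
Optimal convergence rate of Lie-Trotter approximation
for quantum thermal averages
arXiv:2309.05188

\item
Zillich R E, Mayrhofer J M and Chin S A 2010
Extrapolated high-order propagators for path integral Monte Carlo simulations
\emph{J.\ Chem.\ Phys.}\ {\bf 132} 044103

\end{list}

\end{document}
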